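\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\mpair}{m_{\mathrm{pair}}}
\newcommand{\mtw}{m_{\mathrm{tw}}}
\newcommand{\Kt}{K_{n,n,n}^{(3)}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\HH}{\mathbf H}
\newcommand{\II}{\mathbf I}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{Off-diagonal hypergraph Ramsey numbers below pair density one half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conlon, Fox, Gunby, He, Mubayi, Suk and Verstra\"ete proved that $r(H,\Kt)\ge 2^{\Omega_H(n\log n)}$ for every $3$-uniform hypergraph $H$ of pair density at least $1/2$. We prove this bound, with an explicit constant, under a strictly weaker hypothesis. It now covers all large uniformly dense hypergraphs, and it covers hypergraphs of every possible pair density. In particular, there is an $H$ of the least possible pair density $1/3$ with $r(H,\Kt)=2^{\Theta(n\log n)}$. We also show that every possible pair density strictly between $1/3$ and $1/2$ is attained by some $H$ with $r(H,\Kt)=2^{\Theta(n)}$. Thus the threshold $1/2$ is best possible in terms of pair density alone, but pair density does not determine the growth rate.
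\end{abstract}

\section{Introduction}

The Ramsey number $r(H,H')$ of two $3$-uniform hypergraphs ($3$-graphs) is the least $N$ for which no red/blue coloring of the triples of an $N$-set avoids both a red $H$ and a blue $H'$. We study the off-diagonal case, where $H$ is fixed and $H'$ is the clique $K_n^{(3)}$ or the complete tripartite $3$-graph $\Kt$. Since $\Kt\subseteq K_{3n}^{(3)}$, lower bounds for the second problem carry over to the first.

The slowest growth is now understood. Erd\H{o}s and Hajnal~\cite{EH} showed that $r(H,K_n^{(3)})$ is polynomial when $H$ lies in an iterated blowup of an edge, and Gishboliner, Hajebi and Li~\cite{GHL} recently proved the converse. At the other extreme, the largest lower bound known for any fixed $H$ has the form $2^{\Omega(n\log n)}$. Conlon, Fox and Sudakov~\cite{CFS} proved it for $K_4^{(3)}$, and Fox and He~\cite{FH} proved it for links of odd cycles. Here the \emph{link} $L_G$ of a graph $G$ is formed by adding one new vertex, the \emph{center}, to every edge of $G$.

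The most general result of this kind is due to Conlon, Fox, Gunby, He, Mubayi, Suk and Verstra\"ete~\cite{C7}. It is phrased in terms of the \emph{pair density} $\mpair(H)$, whose definition we recall in Section~\ref{sec:def}. Their main theorem is part (a) below. Part (b) is their restatement of a result from~\cite{EH}.

\begin{thm}[{\cite[Theorems 1.1--1.3]{C7}}]\label{thm:old}
Let $H$ be a $3$-graph with at least one edge.
\begin{enumerate}
\item[(a)] If $\mpair(H)\ge 1/2$, then $r(H,\Kt)\ge 2^{\Omega_H(n\log n)}$.
\item[(b)] If $\mpair(H)>1/3$, then $r(H,\Kt)\ge 2^{\Omega_H(n)}$.
\item[(c)] If the edges of $H$ can be listed so that each contains a pair lying in no earlier edge, then $r(H,\Kt)\le 2^{O_H(n\log n)}$.
\end{enumerate}
\end{thm}

Mulrenin and Pohoata~\cite{MP} have since given a short proof for the link of a triangle, and they and Bai, Hu, Liu and Wang~\cite{BHLW} have obtained analogues in higher uniformity. However, we know of no superexponential lower bound for any $H$ with $\mpair(H)<1/2$. At the least possible value, $\mpair(H)=1/3$, the best bound we are aware of is $2^{\Omega(n^{2/3})}$, which holds when $H$ is tightly connected and not tripartite~\cite{C8}. Indeed, it was tentatively suggested in~\cite{C7} that pair density is the right parameter for the problem.

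Our main result replaces it by a larger parameter, the \emph{twisted pair density} $\mtw(H)$, which is also defined in Section~\ref{sec:def}.

\begin{thm}\label{thm:main}
Let $H$ be a $3$-graph with at least one edge. Then $\mtw(H)>\mpair(H)$, and if $0<\beta<(2\mtw(H)-1)/3$, then
\[r(H,\Kt)\ge n^{\beta n}\]
for all sufficiently large $n$. In particular, $r(H,\Kt)\ge 2^{\Omega_H(n\log n)}$ whenever $\mtw(H)>1/2$.
\end{thm}

This contains Theorem~\ref{thm:old}(a). The next two theorems show that it applies much more widely. The first covers every large $3$-graph that is uniformly dense, however small the density is.

\begin{thm}\label{thm:dense}
For all $d,C>0$ there are $\eta>0$ and $h_0$ with the following property. If $H$ has $h\ge h_0$ vertices and every set of at least $\eta h$ of them has edge density at least $d$, then $\mtw(H)>1/2$ and $r(H,\Kt)\ge n^{Cn}$ for all sufficiently large $n$.
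\end{thm}

For example, label the pairs of $[h]$ by $1$, $2$, $3$ independently at random, and let $x<y<z$ be an edge when $xy$, $yz$, $xz$ are labelled $1$, $2$, $3$, respectively. This $3$-graph has pair density $1/3$. By the bounded differences inequality and a union bound, it satisfies the hypothesis with $d=1/28$ with high probability.

There are also sparse examples, for which the lower bound is sharp. An \emph{$F$-system} is a $3$-graph whose edge set is the union of one or more copies of $F$, any two of which have at most one common vertex. For systems of links we determine exactly when the rate $2^{\Theta(n\log n)}$ can occur.

\begin{thm}\label{thm:links}
Let $G$ be a graph with at least one edge and no isolated vertices.
\begin{enumerate}
\item[(a)] If $G$ contains a cycle, then some $L_G$-system $H$ has $r(H,\Kt)=2^{\Theta(n\log n)}$. If $G$ is also bipartite, we may take $\mpair(H)=1/3$.
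\item[(b)] If $G$ is a forest, then every $L_G$-system $H$ has $r(H,\Kt)\le 2^{O_H(n)}$. Unless $G$ is a matching, some $L_G$-system $H$ has $r(H,\Kt)=2^{\Theta(n)}$.
\end{enumerate}
\end{thm}

If $G$ is a matching, then $L_G$-systems are linear and the growth is polynomial~\cite{FH}. Taking $G=C_4$ in (a) gives a $3$-graph with growth rate $2^{\Theta(n\log n)}$ all of whose tight components are copies of the five-vertex tripartite $3$-graph $K_{1,2,2}^{(3)}$. Part (b) proves the analogue for $\Kt$ of the conjecture in~\cite{C7} that $r(H,K_n^{(3)})=2^{\Theta(n)}$ for some $H$. Together, the two parts show that no pair density below $1/2$ either forces or excludes the rate $2^{\Theta(n\log n)}$.

\begin{cor}\label{cor:values}
The values below $1/2$ taken by $\mpair$ are the numbers $k/(2k+1)$ with $k\ge1$. For each $k$, there are $3$-graphs $H$ and $H'$ of pair density $k/(2k+1)$ with
\[r(H,\Kt)=2^{\Theta(n\log n)}\qquad\text{and}\qquad r(H',\Kt)\le 2^{O(n)}.\]
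For $k\ge2$, we have $r(H',\Kt)=2^{\Theta(n)}$.
\end{cor}

The coloring in~\cite{C7} labels pairs at random and makes a triple red when its three labels lie in one fixed sparse set, which we call a \emph{palette}. That approach cannot exclude a $3$-graph which folds onto a tree in the palette. We instead let the palette depend on the triple, through the function $\delta$ from the Erd\H{o}s--Hajnal stepping-up lemma. Edges that use different palettes cannot be folded together. A tree structure on the vertices was combined with random pair labels in~\cite{C8} and by Conlon, He, Nie and Post~\cite{CHNP}, in constructions that give subexponential bounds.

We prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and the other results in Section~\ref{sec:app}. Section~\ref{sec:end} discusses what remains open. Logarithms are natural unless a base is shown.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

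We first define $\mtw(H)$. We then construct the palettes and show that any sufficiently dense assignment of palettes to triples avoids a blue $\Kt$.

\subsection{Twisted pair density}\label{sec:def}

We begin with the notions from~\cite{C7}. Let $H$ be a $3$-graph with ordered vertex set. A \emph{pair homomorphism} $f$ gives a label to each pair covered by an edge of $H$, so that each edge $x<y<z$ has a \emph{label triple} $(f(xy),f(yz),f(xz))$. We require that every label triple has distinct entries and that no two label triples are different permutations of each other. For $H'\subseteq H$, let $f(H')$ be the $3$-graph formed by the label triples of the edges of $H'$. Then
\[\mpair(H)=\min_{<,\,f}\ \max_{H'}\ \frac{e(f(H'))}{v(f(H'))},\]
where the minimum is over orderings and pair homomorphisms, and $H'$ ranges over subgraphs with at least one edge. Always $\mpair(H)\ge1/3$. Equality holds exactly when $H$ is \emph{$123$-inducible}, meaning that for some ordering and some $f$ every label triple is $(1,2,3)$.

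For distinct nonnegative integers $x$ and $y$, the \emph{level} $\delta(x,y)$ is the highest index at which their binary expansions differ. We use the standard fact (see~\cite{GRS}) that
\begin{equation}\label{eq:delta}
\delta(x,y)\ne\delta(y,z)\quad\text{and}\quad \delta(x,z)=\max\{\delta(x,y),\delta(y,z)\}\qquad\text{whenever }x<y<z.
\end{equation}
Fix integers $D\ge1$ and $B\ge2$, and let $V(B,D)=\{0,1,\dots,2^{B^D}-1\}$. Levels of pairs in this set are less than $B^D$, so we may write them with $D$ \emph{digits} in base $B$.

\begin{definition}
The \emph{type} of a triple $x<y<z$ in $V(B,D)$ is $\tau(x,y,z)=(\kappa,a,b)$, where $\kappa\in[D]$ is the leftmost position at which the digits of $\delta(x,y)$ and $\delta(y,z)$ differ, and $a$ and $b$ are their respective digits in that position.
\end{definition}

\begin{definition}
For $q\in\{2,3\}$, a \emph{$q$-pattern} $(\tau;s)$ consists of a type $\tau$ and a $q$-tuple $s$ of distinct labels. For a nonempty set $\Sigma$ of $q$-patterns, let $v(\Sigma)$ be the number of different labels in it. Let $\ell(\Sigma)$ be the number of different digits occurring as $a$ or $b$ in its types. Put
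\[\dens(\Sigma)=\frac{|\Sigma|-\ell(\Sigma)/D}{v(\Sigma)-1}.\]
\end{definition}

\begin{definition}
A \emph{$D$-placement} of $H$ is an injection of $V(H)$ into $V(B,D)$ for some $B\ge 2$. It orders $H$. Given also a pair homomorphism $f$, the type and the label triple of each edge form a $3$-pattern. Let $\Sigma(H')$ be the set of patterns of the edges of $H'$. Define
\[m_D(H)=\min\ \max_{H'}\ \dens(\Sigma(H'))\qquad\text{and}\qquad \mtw(H)=\sup_{D\ge1}m_D(H),\]
where the minimum is over $D$-placements and pair homomorphisms, and $H'$ ranges over subgraphs with at least one edge.
\end{definition}

The minimum is attained, since for fixed $H$ and $D$ only finitely many densities can occur.

\begin{lemma}\label{lem:compare}
$\mtw(H)>\mpair(H)$.
\end{lemma}

\begin{proof}
Take $D>6e(H)$, and fix a $D$-placement and a pair homomorphism $f$. Choose $H'$ with $e(f(H'))\ge\mpair(H)\,v(f(H'))$ and put $\Sigma=\Sigma(H')$. Then $|\Sigma|\ge e(f(H'))$ and $v(\Sigma)=v(f(H'))$. Also $\ell(\Sigma)/D\le 2e(H)/D<1/3\le\mpair(H)$. Hence $\dens(\Sigma)>\mpair(H)$, and so $m_D(H)>\mpair(H)$.
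\end{proof}

\subsection{The palettes}

Say that $P\subseteq[t]^q$ is \emph{$(Q,\rho)$-dense} if it contains at least a $\rho$-fraction of every box $A_1\times\dots\times A_q\subseteq[t]^q$ with at least $t^q/Q$ elements. The next lemma extends the alteration argument in~\cite{C7} to a family of palettes. The case $q=2$ is needed only for Theorem~\ref{thm:dense}.

\begin{lemma}\label{lem:palettes}
Fix $q\in\{2,3\}$, positive integers $D$ and $M$, and reals $\mu,\gamma$ with $0<\gamma<(q-1)\mu-1$. There are $\alpha,\eps>0$ such that the following holds for all large $n$, with $t=\lceil n^\alpha\rceil$ and $B=\lceil(n\log^2n)^{1/D}\rceil$. There are sets $P_\tau\subseteq[t]^q$, one for each type $\tau$, such that:
\begin{enumerate}
\item All tuples in $\bigcup_\tau P_\tau$ have distinct entries, and no two are different permutations of each other.
\item Every nonempty set $\Sigma$ of at most $M$ patterns $(\tau;s)$ with $s\in P_\tau$ has $\dens(\Sigma)<\mu$.
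\item Every $P_\tau$ is $(n^\gamma,n^{\eps-1})$-dense.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\alpha<\mu$ with $(q-1)\alpha-\gamma>1$, and let $\eps=\min\{1/2,(\mu-\alpha)/(2M)\}$. Put $Q=n^\gamma$, $\rho=n^{\eps-1}$ and $p=24\rho$. Give each $q$-subset of $[2t]$ a uniformly random ordering. Then, for each type $\tau$, put the resulting tuple in $P_\tau$ with probability $p$. All choices are independent. Property 1 holds automatically.

Call a set of patterns \emph{bad} if it violates property 2. There are $O(t^vB^\ell)$ sets of $e\le M$ patterns with $v$ labels and $\ell$ digits, and each is present with probability at most $p^e$. If such a set is bad, then $e-\ell/D\ge\mu(v-1)$. Since $v\ge2$,
\[t^vB^\ell p^e=t\cdot n^{\alpha(v-1)+\ell/D-e+\eps e+o(1)}\le t\cdot n^{-(\mu-\alpha)(v-1)+\eps M+o(1)}=o(t).\]
There are boundedly many choices of $(e,v,\ell)$, so with high probability there are at most $t$ bad sets.

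Now fix $\tau$ and a box $A_1\times\dots\times A_q\subseteq[2t]^q$ with $W\ge t^q/Q$ elements and largest side $w$. Then $W/w\ge t^{q-1}/(2Q)\ge n/2$. In particular, $|A_i||A_j|\ge n/2$ for $i\ne j$. The proportion of tuples in the box whose $i$th and $j$th entries agree is at most $1/\max\{|A_i|,|A_j|\}=o(1)$. So at least $W/2$ of the tuples have distinct entries.

The number of members of $P_\tau$ in the box is a sum of independent indicators, one for each $q$-subset of $[2t]$. Its mean is at least $(W/2)(p/6)=2\rho W$. By the Chernoff bound, it is less than $\rho W$ with probability at most $e^{-\rho W/4}\le e^{-wn^\eps/8}$. There are at most $DB^2$ types and at most $(2t)^{3w}$ boxes with largest side $w$. Summing over $w\ge1$, we find that with high probability every $P_\tau$ contains a $\rho$-fraction of every such box.

Fix an outcome with both properties. Delete one label from each bad set, keep $t$ of the remaining labels, and rename them $1,\dots,t$. Restricting each $P_\tau$ to these labels gives the lemma.
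\end{proof}

\subsection{Avoiding a blue $\Kt$}

The following proposition allows an arbitrary palette for each triple and an arbitrary power of $n$ as the number of labels. For a single palette, estimates of this kind were proved using entropy in~\cite{FH}, by direct counting in~\cite{C7}, and using containers in~\cite{BHLW,MP}. Our proof adapts the pinning method of Montanari~\cite{Mon} and of Raghavendra and Tan~\cite{RT}.

\begin{prop}\label{prop:blue}
Fix $\alpha,\gamma,\eps>0$ and $0<\beta<\gamma/3$. Let $n$ be large, $t=\lceil n^\alpha\rceil$ and $N=\lceil n^{\beta n}\rceil$. Suppose each triple $x<y<z$ in $\{0,\dots,N-1\}$ is assigned an $(n^\gamma,n^{\eps-1})$-dense set $P_{xyz}\subseteq[t]^3$. Then there is a labelling $f$ of the pairs by elements of $[t]$ such that the coloring in which $xyz$ is red exactly when $(f(xy),f(yz),f(xz))\in P_{xyz}$ has no blue $\Kt$.
\end{prop}

Throughout this subsection, $Q=n^\gamma$ and $\rho=n^{\eps-1}$, and $\theta\in(0,1/2)$ is a constant with $(1-2\theta)(1-\theta)^2\gamma>3\beta$. We write $\HH$ for entropy and $\II$ for mutual information. For a distribution $\nu$ on $[t]$, let $\df(\nu)=\log t-\HH(\nu)\ge0$. We first pass from boxes to product distributions.

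\begin{lemma}\label{lem:product}
Let $n$ be large and let $P\subseteq[t]^3$ be $(Q,\rho)$-dense. If $\nu=\nu_1\times\nu_2\times\nu_3$ and $\sum_i\df(\nu_i)\le(1-\theta)\log Q$, then $\nu(P)\ge\theta\rho/32$.
\end{lemma}

\begin{proof}
For each $i$, partition $[t]$ into $L=O(\log t)$ classes as follows. The labels of $\nu_i$-probability at most $t^{-2}$ form the \emph{light} class. The others are grouped dyadically, so that probabilities in one class differ by a factor of at most $2$.

Sample $s=(s_1,s_2,s_3)$ from $\nu$, and let $A_i$ be the class containing $s_i$. Then $\HH(\nu_i)\le\log L+\EE\log|A_i|$. Hence
\[\EE\log\frac{t^3}{|A_1||A_2||A_3|}\le(1-\theta)\log Q+3\log L\le(1-\theta/2)\log Q.\]
By Markov's inequality, $|A_1||A_2||A_3|\ge t^3/Q$ with probability at least $\theta/2$. Some $A_i$ is light with probability at most $3/t\le\theta/4$. So, with probability at least $\theta/4$, the box $A_1\times A_2\times A_3$ has at least $t^3/Q$ elements and $\nu$ varies on it by a factor of at most $8$. Conditioned on any such box, $s\in P$ with probability at least $\rho/8$.
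\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:blue}]
Choose $f$ uniformly at random, and fix disjoint $n$-sets $X$, $Y$, $Z$. Density is preserved by permuting coordinates. We may therefore reindex the palettes so that, for $(x,y,z)\in X\times Y\times Z$, the triple $xyz$ is red exactly when $(f(xy),f(yz),f(xz))\in P_{xyz}$.

Let $e^{-\Delta}$ be the probability that all these triples are blue. We will show that
\begin{equation}\label{eq:goal}
\Delta\ge(1-2\theta)(1-\theta)^2n^2\log Q.
\end{equation}
There are at most $N^{3n}=n^{(3\beta+o(1))n^2}$ choices of $X,Y,Z$, so a union bound then completes the proof.

We may assume $\Delta<\infty$. Let $F$ be uniformly distributed over those labellings of the $3n^2$ pairs between $X$, $Y$ and $Z$ that make all the triples blue. Thus $\HH(F)=3n^2\log t-\Delta$. Independently of $F$, choose uniformly random orderings $x_1,\dots,x_n$ of $X$ and $y_1,\dots,y_n$ of $Y$, and a uniformly random $z\in Z$. Write $x=x_n$ and $y=y_n$. Entropies below are computed with these choices fixed, and $\EE$ averages over them.

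Let $R=\lfloor\theta n\rfloor$. For $0\le u\le R$, let $F_u$ be the restriction of $F$ to the pairs meeting $\{x_1,\dots,x_u,y_1,\dots,y_u\}$. We call these pairs \emph{exposed}.

\medskip\noindent\textbf{1. The three labels become nearly independent.}
For $u<R$, put
\[c_u=\EE\big[\II(F(xy);F(xz)\mid F_u)+\II(F(yz);F(xy),F(xz)\mid F_u)\big].\]
Interchanging $y_n$ and $y_{u+1}$ changes neither $F_u$ nor the distribution of the orderings. It replaces $F(xy)$ by a label determined by $F_{u+1}$ and leaves $F(xz)$ alone. So the first term of $c_u$ is at most
\[\EE\big[\HH(F(xz)\mid F_u)-\HH(F(xz)\mid F_{u+1})\big].\]
Similarly, interchanging $x_n$ and $x_{u+1}$ shows that the second term is at most
\[\EE\big[\HH(F(yz)\mid F_u)-\HH(F(yz)\mid F_{u+1})\big].\]
Both bounds telescope when summed over $u$. We may therefore fix $u<R$ with
\begin{equation}\label{eq:pin}
c_u\le\frac{2\log t}{R}=O\Big(\frac{\log n}{n}\Big).
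\end{equation}

\noindent\textbf{2. The three labels keep most of their entropy.}
Each exposed pair contributes at most $\log t$ to $\HH(F_u)$. By the chain rule and subadditivity,
\[\sum_{e\text{ not exposed}}\big(\log t-\HH(F(e)\mid F_u)\big)\le\Delta,\]
and every summand is nonnegative. Given the first $u$ vertices of both orderings, $xy$, $yz$ and $xz$ are uniformly distributed over three disjoint families of unexposed pairs, each of size at least $(1-\theta)^2n^2$. Hence
\begin{equation}\label{eq:def}
\EE\sum_{e\in\{xy,yz,xz\}}\big(\log t-\HH(F(e)\mid F_u)\big)\le\frac{\Delta}{(1-\theta)^2n^2}.
\end{equation}

\noindent\textbf{3. Comparing the two estimates.}
Let $\pi$ be the conditional distribution of $(F(xy),F(yz),F(xz))$ given the orderings, $z$ and the value of $F_u$. Let $\nu=\nu_1\times\nu_2\times\nu_3$ be the product of its marginals. The average of the relative entropy $D_{\mathrm{KL}}(\pi\|\nu)$ is $c_u$, and the average of $\sum_i\df(\nu_i)$ is the left side of~\eqref{eq:def}.

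Suppose~\eqref{eq:goal} fails. Then the second average is at most $(1-2\theta)\log Q$. By Markov's inequality, $\sum_i\df(\nu_i)\le(1-\theta)\log Q$ with probability at least $\theta$. When this happens, Lemma~\ref{lem:product} gives $\nu(P_{xyz})\ge\theta\rho/32$. But $\pi(P_{xyz})=0$, so Jensen's inequality gives
\[D_{\mathrm{KL}}(\pi\|\nu)\ge-\log\big(1-\nu(P_{xyz})\big)\ge\theta\rho/32.\]
Relative entropy is nonnegative, so $c_u\ge\theta^2n^{\eps-1}/32$. This contradicts~\eqref{eq:pin}.
\end{proof}

\subsection{The coloring}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Lemma~\ref{lem:compare}. For the second, choose $D$ and $\gamma$ with $3\beta<\gamma<2m_D(H)-1$. Apply Lemma~\ref{lem:palettes} with $q=3$, $\mu=m_D(H)$ and $M=e(H)$.

Let $N=\lceil n^{\beta n}\rceil$. Since $B^D\ge n\log^2n$, the set $\{0,\dots,N-1\}$ lies in $V(B,D)$ for large $n$. Assign the palette $P_{\tau(x,y,z)}$ to each triple $x<y<z$. Proposition~\ref{prop:blue} gives a labelling $f$ whose coloring has no blue $\Kt$.

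A red copy of $H$ would be a $D$-placement of $H$, on which $f$ is a pair homomorphism by property 1. By the definition of $m_D(H)$, some subgraph $H'$ would have $\dens(\Sigma(H'))\ge\mu$. This contradicts property 2.
\end{proof}

\section{Hypergraphs of small pair density}\label{sec:app}

To bound $\mtw(H)$ from below, we find edges of different types in every placement of $H$. Say that $y$ is a \emph{hub} for a set $S\not\ni y$ if there is a position $\kappa$ such that the levels $\delta(x,y)$, $x\in S$, agree before position $\kappa$ and have pairwise different digits in position $\kappa$.

Suppose this holds, and let $x,x'\in S$ be distinct. By~\eqref{eq:delta}, the two levels that define the type of $\{x,x',y\}$ are $\delta(x,y)$ and $\delta(x',y)$. Therefore:
\begin{itemize}
\item[($*$)] The triples $\{x,x',y\}$ with $x,x'\in S$ have pairwise different types, and these types involve at most $|S|$ digits.
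\end{itemize}

We also use the following operation. If $W$ is a finite set of at least two nonnegative integers and $\lambda$ is the largest level of a pair in $W$, then bit $\lambda$ \emph{splits} $W$ into two nonempty parts, one entirely below the other. Pairs across the parts have level $\lambda$, and pairs within a part have smaller levels.

\subsection{Uniformly dense hypergraphs}

Call a monotone sequence $x_1,\dots,x_j$ a \emph{caterpillar} if $\delta(x_1,x_2)>\dots>\delta(x_{j-1},x_j)$. By~\eqref{eq:delta}, we then have $\delta(x_i,x_l)=\delta(x_i,x_{i+1})$ for all $i<l$. So, when $D=1$, each $x_l$ is a hub for $\{x_1,\dots,x_{l-1}\}$.

\begin{lemma}\label{lem:cat}
Every set of $h\ge16^j$ nonnegative integers contains disjoint sets $X_1,\dots,X_j$, each of size at least $h/16^j$, such that every sequence in $X_1\times\dots\times X_j$ is a caterpillar.
\end{lemma}

\begin{proof}
Given a set $W$ with $|W|\ge4$, repeatedly split it and keep a largest part, stopping as soon as the remaining set $W'$ has size at most $|W|/2$. Then $|W'|>|W|/4$. Each discarded $x$ lies below or above all of $W'$, and satisfies $\delta(x,w)>\delta(w,w')$ for all distinct $w,w'\in W'$. At least $|W|/4$ discarded elements lie on the same side of $W'$. Take these as a block and repeat with $W'$.

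After $2j$ rounds we have $2j$ blocks, each of size at least $h/16^j$. Either $j$ of them lie below all later blocks, or $j$ of them lie above all later blocks. These $j$ blocks are as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $L=\lceil3C\rceil+4$, and choose $j\ge6/d$ with $\frac d2\binom j3\ge Lj^2$. Put $\eta=16^{-j}$ and $h_0=16^j$.

Consider any $1$-placement of $H$. Apply Lemma~\ref{lem:cat} and shrink each $X_i$ to size $\lceil\eta h\rceil$. The union of these sets has edge density at least $d$, and at most a $3/j\le d/2$ fraction of its triples have two vertices in the same set. So a random sequence in $X_1\times\dots\times X_j$ spans at least $\frac d2\binom j3\ge Lj^2$ edges on average. Hence there are a caterpillar $x_1,\dots,x_j$ and an index $l$ such that $H$ has $e\ge Lj$ edges of the form $\{x_i,x_{i'},x_l\}$ with $i<i'<l$. Let $H'$ consist of these edges.

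By ($*$), for every pair homomorphism, $\Sigma(H')$ has $e$ patterns and at most $j$ digits. It has at most $e+j$ labels. Its density is therefore at least $(e-j)/(e+j)\ge(L-1)/(L+1)>1/2$. Thus $\mtw(H)\ge m_1(H)>1/2$.

To obtain the constant $C$, we use palettes that read only two labels. Apply Lemma~\ref{lem:palettes} with $q=2$, $D=1$, $M=\binom j2$, $\mu=L-1$ and $\gamma=3C+1$. On $N=\lceil n^{Cn}\rceil$ vertices, color a triple $x<y<z$ of type $\tau=(1,a,b)$ red if
\[a>b\text{ and }(f(xz),f(yz))\in P_\tau,\qquad\text{or}\qquad a<b\text{ and }(f(xy),f(xz))\in P_\tau.\]
If a box in $[t]^3$ has at least $t^3/Q$ elements, then its projection to any two coordinates has at least $t^2/Q$. So this rule assigns an $(n^\gamma,n^{\eps-1})$-dense subset of $[t]^3$ to each triple. By Proposition~\ref{prop:blue}, we can choose $f$ so that there is no blue $\Kt$.

Suppose there is a red copy of $H$, and take $H'$ as above. If the caterpillar is increasing, every edge of $H'$ has $a>b$ and has $x_l$ as its largest vertex. If it is decreasing, every edge has $a<b$ and has $x_l$ as its smallest vertex. In both cases the rule reads only labels of the form $f(x_ix_l)$. We obtain $e\ge Lj$ different $2$-patterns with at most $j$ labels and at most $j$ digits. Their density is at least $(Lj-j)/(j-1)>\mu$, contradicting property 2.
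\end{proof}

\subsection{Lower bounds for systems of links}

We build systems by the random method of Ne\v{s}et\v{r}il and R\"odl~\cite{NR}. By a \emph{copy} of $F$ in $[h]$ we mean here an injection of $V(F)$ into $[h]$.

\begin{lemma}\label{lem:system}
Fix a $3$-graph $F$, an integer $T\ge v(F)$ and a constant $K$, and let $h$ be large. Let $\mathcal A$ be a set of copies of $F$ in $[h]$. Let $\mathcal M_1,\dots,\mathcal M_s\subseteq\mathcal A$, where $1\le s\le h^{Kh}$, and suppose that every $T$-subset of $[h]$ contains a member of each $\mathcal M_i$. Then some $F$-system on $[h]$ is made of members of $\mathcal A$ and includes a member of each $\mathcal M_i$.
\end{lemma}

\begin{proof}
Take a maximal family of $T$-subsets of $[h]$, any two of which share at most one vertex. It has at least $\binom hT/\big(\binom T2\binom{h-2}{T-2}\big)\ge h^2/T^4$ members. Inside each, choose a member of $\mathcal A$ uniformly and independently at random. Each choice lies in a given $\mathcal M_i$ with probability at least $T^{-T}$. So the probability that some $\mathcal M_i$ is missed is at most $h^{Kh}\exp(-T^{-T-4}h^2)<1$.
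\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:links}(a)]
Let $g=v(G)$, $D=2g+1$ and $T=2^{(2g)^D}$. Fix an ordering of $V(G)$. If $G$ is bipartite, put one color class before the other. Let $\mathcal A$ consist of the copies of $L_G$ in $[h]$ of the following two kinds: either the center comes first and $V(G)$ follows in the fixed order, or the center comes last and $V(G)$ precedes it in the reverse order.

For a $D$-placement $\phi$ of $[h]$, let $\mathcal M_\phi$ be the set of members of $\mathcal A$ whose center is a hub, under $\phi$, for their other vertices. We check the hypotheses of Lemma~\ref{lem:system}.

By~\eqref{eq:delta}, every level is the maximum of some levels of pairs that are consecutive under $\phi$. So $\mathcal M_\phi$ is determined by the order that $\phi$ induces on $[h]$ and the relative order, with ties, of the $D(h-1)$ digits of these consecutive levels. There are thus at most $h!\,(Dh)^{Dh}=h^{O(h)}$ different sets $\mathcal M_\phi$.

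Now take any $T$ vertices. Repeatedly split their image under $\phi$, keeping a largest part, until one vertex $y$ remains. This takes at least $(2g)^D$ splits, so the levels $\delta(x,y)$ take at least $(2g)^D$ values. Among this many words of length $D$, some prefix is followed by at least $2g$ different digits. Hence $y$ is a hub for a set of $2g$ vertices. At least $g$ of them lie on the same side of $y$ in the natural order of $[h]$, and together with $y$ they carry a member of $\mathcal M_\phi$.

Let $H$ be the system given by Lemma~\ref{lem:system}. In every $D$-placement of $H$, some copy of $L_G$ has its center as a hub. In that copy, let $H'$ be the link of a cycle of $G$, say of length $c\le g$. By ($*$), for every pair homomorphism, $\Sigma(H')$ has $c$ patterns and at most $c$ digits. It has at most $2c$ labels. Since $D>2c$,
\[\dens(\Sigma(H'))\ge\frac{c-c/D}{2c-1}>\frac12.\]
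Thus $\mtw(H)>1/2$, and Theorem~\ref{thm:main} gives the lower bound. Every edge of $H$ contains a pair lying in no other edge, namely the pair that avoids its center. So Theorem~\ref{thm:old}(c) gives the upper bound.

Finally, suppose $G$ is bipartite. In each copy, the center and the two color classes occur one after another in the order of $[h]$. A pair therefore has the same position in every edge of that copy containing it. Different copies have no common pair, so $H$ is $123$-inducible.
\end{proof}

For forests, we control the pair density instead.

\begin{lemma}\label{lem:path}
If $G$ contains a path with $k\ge1$ edges, then some $L_G$-system $H$ has $\mpair(H)\ge k/(2k+1)$. If $G$ is this path, then equality holds.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:system} with $T=v(G)+1$, with $\mathcal A$ the set of all copies, and with one set $\mathcal M_i$ for each of the $h!$ orderings of $[h]$. We obtain a system $H$ such that, in every ordering, some copy has its center $u$ and its path arranged as $u<x_0<\dots<x_k$.

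Let $f$ be a pair homomorphism and put $s_i=f(ux_i)$. The edge $ux_{i-1}x_i$ has label triple $(s_{i-1},f(x_{i-1}x_i),s_i)$. If the $s_i$ are distinct, these are $k$ different triples on at most $2k+1$ labels. Otherwise, choose $i<j$ with $s_i=s_j$ and $j-i$ minimal. The edges between $x_i$ and $x_j$ then give $j-i$ different triples on at most $2(j-i)$ labels. In both cases the ratio of triples to labels is at least $k/(2k+1)$.

If $G$ is the path, take $f$ injective. Different copies then use disjoint sets of labels, and any $e\ge1$ edges of one copy use at least $2e+1$ labels. Since $e\le k$, this gives $\mpair(H)\le k/(2k+1)$.
\end{proof}

\subsection{The upper bound for forests}

Let $G$ be a forest on $g$ vertices. We first embed a single copy of $L_G$.

\begin{lemma}\label{lem:forest}
There is an integer $K=K(G)$ with the following property. If a coloring has no blue $\Kt$, and $V_w$, $w\in V(L_G)$, are disjoint sets of $M=K^n$ vertices each, then there is a red copy of $L_G$ with each $w$ in $V_w$.
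\end{lemma}

\begin{proof}
Let $U$ be the set assigned to the center, and put $c=1/(2g)$. Take $K$ so large that $cM\ge2n$ and $cM(c/2)^{2n}\ge n$ for all $n\ge1$. Say that $u\in U$ \emph{fails} for an edge $ww'$ of $G$ if there are $X_u\subseteq V_w$ and $X'_u\subseteq V_{w'}$, each of size at least $cM$, such that $uxx'$ is blue for all $x\in X_u$ and $x'\in X'_u$.

Fewer than $cM$ vertices fail for $ww'$. Indeed, independent random $n$-subsets of $V_w$ and $V_{w'}$ lie in $X_u$ and $X'_u$ with probability at least $(c/2)^{2n}$. If $cM$ vertices failed, some pair of $n$-subsets would do so for $n$ vertices $u$, giving a blue $\Kt$. Since $G$ has fewer than $g$ edges, we may fix $u\in U$ that fails for no edge.

Root each component of $G$. Working up from the leaves, call $x\in V_w$ \emph{good} if, for each child $w'$ of $w$, some good $x'\in V_{w'}$ makes $uxx'$ red. If at least $M/2$ vertices of $V_{w'}$ are good, then the child $w'$ rules out fewer than $cM$ vertices of $V_w$. By induction, at least $M-gcM=M/2$ vertices of every $V_w$ are good. We now embed $G$ from the roots down, using good vertices.
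\end{proof}

We combine the copies by supersaturation, as in~\cite{C7,FH}.

\begin{proof}[Proof of Theorem~\ref{thm:links}(b)]
Let $H$ be an $L_G$-system on $h$ vertices. Let $F$ be one of its copies of $L_G$, and obtain $H'$ by deleting the edges of $F$ while keeping all vertices. Put $A=\max\{h,r(H',\Kt)\}$. We claim that
\[r(H,\Kt)\le N:=(g+1)MA^h,\]
where $M=K^n$ is as in Lemma~\ref{lem:forest}. The upper bound then follows by induction on the number of copies, starting from the edgeless $3$-graph.

Consider a coloring on $N$ vertices with no blue $\Kt$. Every $A$-set contains a red $H'$, so there are at least $\binom Nh/\binom Ah\ge(N/A)^h$ red embeddings of $H'$. At least $N^{g+1}/A^h$ of them agree outside $V(F)$. Among these, each $w\in V(F)$ has at least $N/A^h=(g+1)M$ different images. We can therefore choose disjoint sets $V_w$ of $M$ images each.

No edge of $H'$ has two vertices in $V(F)$. So any choice of one vertex from each $V_w$ completes the common partial embedding to a red $H'$. By Lemma~\ref{lem:forest}, some such choice also makes $F$ red. This proves the claim.

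If $G$ is not a matching, it contains a path with two edges. Lemma~\ref{lem:path} then gives a system of pair density at least $2/5$, and Theorem~\ref{thm:old}(b) gives the matching lower bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:values}]
Suppose $\mpair(H)<1/2$, and take an optimal ordering and pair homomorphism $f$. A Berge cycle with $e$ edges has at most $2e$ vertices, so $f(H)$ contains none. Each connected subgraph of $f(H)$ with $e$ edges therefore has $2e+1$ vertices. Hence $\mpair(H)=k/(2k+1)$, where $k$ is the largest number of edges in a component of $f(H)$.

Conversely, given $k\ge1$, let $H'$ be the system from Lemma~\ref{lem:path} for the path with $k$ edges. It has pair density $k/(2k+1)$, and the stated bounds follow from Theorems~\ref{thm:links}(b) and~\ref{thm:old}(b).

Let $H$ be the disjoint union of $H'$ and the $123$-inducible $L_{C_4}$-system from Theorem~\ref{thm:links}(a). The pair density of a disjoint union is the larger of the two pair densities, so $\mpair(H)=k/(2k+1)$. The lower bound $2^{\Omega(n\log n)}$ is inherited from the $L_{C_4}$-system, and the upper bound again follows from Theorem~\ref{thm:old}(c).
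\end{proof}

\section{Concluding remarks}\label{sec:end}

\subsection{Which hypergraphs reach $2^{\Omega(n\log n)}$?}

We have not characterized the $3$-graphs with $r(H,\Kt)\ge2^{\Omega(n\log n)}$. In particular, we do not know whether the condition $\mtw(H)>1/2$ is necessary.

A natural test case consists of the $3$-graphs whose edges can be listed so that each contains at most one pair covered by earlier edges. An injective labelling shows that these have $\mtw(H)\le1/2$. They include the systems in Theorem~\ref{thm:links}(b), and also the union of two link paths considered in~\cite{C7}. Our upper bound does not apply to the latter, because its two pieces share several vertices.

\begin{conj}
If the edges of $H$ can be listed so that each contains at most one pair covered by earlier edges, then $r(H,\Kt)\le2^{o(n\log n)}$.
\end{conj}

\subsection{Cliques}

All our lower bounds hold with $K_n^{(3)}$ in place of $\Kt$, up to a constant factor in the exponent. For instance, Theorem~\ref{thm:dense} shows that for every $C$ there is a $123$-inducible $H$ with $r(H,K_n^{(3)})\ge n^{Cn}$ for all large $n$. Our upper bounds do not transfer in this way. We therefore leave open whether $r(H,K_n^{(3)})=2^{\Theta(n)}$ for some $H$, although the systems from Lemma~\ref{lem:path} with $G$ a path of length two are natural candidates. We also leave open whether $r(H,K_n^{(3)})\ge2^{\omega(n\log n)}$ for some fixed $H$.

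\begin{thebibliography}{99}

\bibitem{BHLW} H. Bai, X. Hu, K. Liu and G. Wang, Hypergraph Ramsey numbers via oriented palette constructions, arXiv:2611.30248.

\bibitem{C7} D. Conlon, J. Fox, B. Gunby, X. He, D. Mubayi, A. Suk and J. Verstra\"ete, On off-diagonal hypergraph Ramsey numbers, arXiv:2404.02021.

\bibitem{C8} D. Conlon, J. Fox, B. Gunby, X. He, D. Mubayi, A. Suk, J. Verstra\"ete and H.-H. H. Yu, When are off-diagonal hypergraph Ramsey numbers polynomial?, arXiv:2411.13812.

\bibitem{CFS} D. Conlon, J. Fox and B. Sudakov, Hypergraph Ramsey numbers, \emph{J. Amer. Math. Soc.} \textbf{23} (2010), 247--266.

\bibitem{CHNP} D. Conlon, X. He, J. Nie and L. Post, New bounds for off-diagonal hypergraph Ramsey numbers, arXiv:2610.14829.

\bibitem{EH} P. Erd\H{o}s and A. Hajnal, On Ramsey like theorems. Problems and results, in \emph{Combinatorics (Oxford, 1972)}, Inst. Math. Appl., 1972, 123--140.

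\bibitem{FH} J. Fox and X. He, Independent sets in hypergraphs with a forbidden link, \emph{Proc. London Math. Soc.} \textbf{123} (2021), 384--409.

\bibitem{GHL} L. Gishboliner, S. Hajebi and X. Li, Off-diagonal Ramsey numbers of $3$-graphs, arXiv:2610.32644.

\bibitem{GRS} R. L. Graham, B. L. Rothschild and J. H. Spencer, \emph{Ramsey Theory}, 2nd ed., Wiley, 1990.

\bibitem{Mon} A. Montanari, Estimating random variables from random sparse observations, \emph{Eur. Trans. Telecommun.} \textbf{19} (2008), 385--403.

\bibitem{MP} E. Mulrenin and C. Pohoata, On some off-diagonal hypergraph Ramsey problems, arXiv:2611.32594.

\bibitem{NR} J. Ne\v{s}et\v{r}il and V. R\"odl, On a probabilistic graph-theoretical method, \emph{Proc. Amer. Math. Soc.} \textbf{72} (1978), 417--421.

\bibitem{RT} P. Raghavendra and N. Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, in \emph{Proc. SODA 2012}, 373--387.

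\end{thebibliography}
\end{document}
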